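\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Frozen planet orbits via Brouwer's theorem]{Frozen planet orbits for the $n$-electron atom via Brouwer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$ electrons on a half-line, which repel one another and are attracted by a nucleus at the endpoint. Baranzini, Canneori and Terracini proved by a min-max method that this system has frozen planet orbits of every period, for a wide class of potentials. We give a short proof of their theorem. The electrons are released from rest, and their initial distances are selected by one application of Brouwer's fixed point theorem. The collision with the nucleus is not regularized, and no sequence of approximate solutions is needed. The proof also shows that the homogeneity assumption on the potentials can be replaced by the blow-up of the repulsion at short distance.
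\end{abstract}

\maketitle

\section{Introduction}

In atomic units, the classical motion of $n\ge2$ electrons around a fixed nucleus of charge $Z$ is governed by the Hamiltonian
\[
H=\sum_{i=1}^n\left(\frac{|\mathbf p_i|^2}{2}-\frac{Z(1+G)}{|\mathbf r_i|}\right)+\sum_{i<j}\frac{1-G}{|\mathbf r_i-\mathbf r_j|},
\]
where the tiny constant $G\ge0$ accounts for gravity. If all the electrons lie on a half-line issuing from the nucleus, at distances $q_1<\dots<q_n$, the equations of motion become
\begin{equation}\label{eq:coulomb}
\ddot q_i=-\frac{Z(1+G)}{q_i^2}+\sum_{j<i}\frac{1-G}{(q_i-q_j)^2}-\sum_{j>i}\frac{1-G}{(q_j-q_i)^2}.
\end{equation}
Every force on the first electron points towards the nucleus, so a periodic motion must include a collision. A \emph{frozen planet orbit} is a solution on $[0,T]$ with
\[
\begin{cases}
q_1(0)=0,\quad \dot q_1(T)=0,\\
\dot q_i(0)=\dot q_i(T)=0\quad\text{for } i\ge2,
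\end{cases}
\]
and with no other collision. Its even $2T$-periodic extension describes an electron which bounces on the nucleus while the others oscillate further out.

For helium, such orbits were found and counted by Cieliebak, Frauenfelder and Volkov \cite{CFV1,CFV2} through a non-local regularization. Zhao \cite{Zhao} then obtained them by a simple shooting argument, and Baranzini, Canneori and Terracini \cite{BCT2} treated two electrons with general potentials by the mountain pass lemma. The gravitational counterpart of these motions is the Schubart orbit \cite{Schubart}, for which Moeckel \cite{Moeckel} gave a proof by topological shooting.

For arbitrary $n$, the only existence proof known to us is that of Baranzini, Canneori and Terracini \cite{BCT}. It applies to the more general system
\begin{equation}\label{eq:general}
\ddot q_i=f_i'(q_i)-\sum_{j<i}g_{ij}'(q_i-q_j)+\sum_{j>i}g_{ij}'(q_j-q_i)
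\end{equation}
on the cone $\Omega=\{0<q_1<\dots<q_n\}$. Here the functions $f_i$ and $g_{ij}=g_{ji}$ map $(0,\infty)$ to $(0,\infty)$, have locally Lipschitz derivatives, and satisfy the following assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item We have $f_i'<0$ and $g_{ij}'<0$, and $f_i,g_{ij},f_i',g_{ij}'$ tend to $0$ at $+\infty$.
\item For some $\alpha\in(0,2)$ and all $s>0$,
\[
sf_i'(s)+\alpha f_i(s)\ge0,\qquad sg_{ij}'(s)+\alpha g_{ij}(s)\le0 .
\]
\item For each $j$ and each $t_0>0$ there is $s_0>t_0$ such that
\[
f_j'(s)-\sum_{i<j}g_{ij}'(s-t_i)<0\quad\text{whenever } s>s_0\text{ and }0<t_i\le t_0 .
\]
\item Each $f_j$ is convex, and there is $C>0$ such that $f_j'(t)\ge f_l'(s)-C$ whenever $j>l$ and $0<s\le t$.
\end{enumerate}
System \eqref{eq:coulomb} is of this kind when $Z(1+G)>(n-1)(1-G)$.

We shall need only a small part of (H2). That assumption makes $s^\alpha g_{ij}(s)$ non-increasing and gives $-g_{ij}'(s)\ge\alpha g_{ij}(s)/s$. Hence it implies
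\begin{enumerate}
\item[(H2$'$)] $g_{ij}(s)\to+\infty$ and $-g_{ij}'(s)\to+\infty$ as $s\to0^+$.
\end{enumerate}
The following statement therefore contains the main result of \cite{BCT}, which is Theorem 1 there.

\begin{thm}\label{thm:main}
Let $T>0$ and assume \textup{(H1)}, \textup{(H2$'$)}, \textup{(H3)} and \textup{(H4)}. Then there is a continuous curve $q:[0,T]\to\mathbb R^n$ which is a classical solution of \eqref{eq:general} in $\Omega$ on $(0,T]$, and such that:
\begin{enumerate}
\item $q_1(t)<\dots<q_n(t)$ for all $t\in[0,T]$;
\item for $i\ge2$, $q_i\in C^2([0,T])$ and $\dot q_i(0)=\dot q_i(T)=0$;
\item $q_1(0)=0$ and $\dot q_1(T)=0$.
\end{enumerate}
\end{thm}

For example, one may take $f_i(s)=s^{-\beta}$ and $g_{ij}(s)=s^{-\gamma}$ for any $\gamma>\beta>0$. The strong forces $\beta\ge2$, for which every collision path has infinite action, are excluded by (H2).

The proof in \cite{BCT} modifies the potentials at the origin and at infinity, finds critical points of the modified action by a Lusternik--Schnirelmann theory for manifolds with boundary, and then passes to a singular limit. Our approach is finite-dimensional. We reverse time, release all the electrons from rest, and stop when the first one reaches the nucleus. The unknowns are the $n$ initial gaps between consecutive particles, nucleus included. The first gap is used to adjust the duration of the fall. Each other gap is used to adjust the final momentum of the group of electrons lying beyond it. If a gap is large, (H3) makes this momentum negative. Brouwer's theorem then gives a motion of duration $T$ in which all these momenta are non-positive, and vanish unless the corresponding gap has the least allowed size. This one-sided information is enough to bound the gaps from below, and so the momenta vanish. Apart from Brouwer's theorem, we use only the basic theory of the Cauchy problem.

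Several ingredients come from earlier work. The use of shooting for frozen planet orbits is due to Zhao \cite{Zhao}. The way we apply Brouwer's theorem is the usual projection argument behind the theorems of Poincar\'e--Miranda \cite{Miranda} and Hartman--Stampacchia \cite{HS}. From \cite{BCT} we take the tangent line truncation of $f_j$, the concavity of $q_1$, the use of partial energies, and the ideas of applying (H3) to the sum of the outer equations and (H4) to the equation for $q_k-q_1$. No result of that paper is used. Its second theorem, on the limit of vanishing charges, relies on the action level of the min-max solutions and is not treated here.

The paper is organized as follows. In Section \ref{sec:fixed} we truncate the attraction on the outer electrons below a distance $\delta$ and carry out the fixed point argument (Theorem \ref{thm:fixed}). In Section \ref{sec:proof} we prove lower bounds independent of $\delta$ and deduce Theorem \ref{thm:main}.

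\section{A fixed point theorem}\label{sec:fixed}

From now on the hypotheses of Theorem \ref{thm:main} are in force. We denote the intensities of the forces by
\[
a_i=-f_i'>0,\qquad b_{ij}=-g_{ij}'>0 .
\]
By (H4) each $a_i$ is non-increasing. Thus $s\mapsto 2s/a_1(s)$ is an increasing bijection of $(0,\infty)$, and we define $\rho>0$ by
\[
2\rho/a_1(\rho)=T^2 .
\]
Fix $\delta\in(0,\rho)$. We leave the first electron alone, setting $a_1^\delta=a_1$, and for $i\ge2$ we put
\[
a_i^\delta(s)=a_i(\max\{s,\delta\}),\qquad f_i^\delta(s)=\int_s^\infty a_i^\delta\qquad(s\ge0).
\]
For $i\ge2$ both functions are positive and bounded, and $a_i^\delta\le a_i$. We consider on $\Omega$ the system
\begin{equation}\label{eq:trunc}
\ddot q_i=-a_i^\delta(q_i)+\sum_{j<i}b_{ij}(q_i-q_j)-\sum_{j>i}b_{ij}(q_j-q_i).
\end{equation}
Its right-hand side is locally Lipschitz, and it coincides with \eqref{eq:general} where $q_2\ge\delta$. For $1\le k\le n$ let
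\[
P_k=\sum_{j>k}\dot q_j,\qquad B_k=\sum_{i\le k<j}b_{ij}(q_j-q_i),
\]
so that $P_n=B_n=0$. These are the momentum of the electrons beyond the $k$-th and the total repulsion which the first $k$ exert on them. Since internal forces cancel,
\begin{equation}\label{eq:momentum}
\ddot q_1=-a_1(q_1)-B_1,\qquad \dot P_k=B_k-\sum_{j>k}a_j^\delta(q_j).
\end{equation}

Given a vector of gaps $d=(d_0,\dots,d_{n-1})\in[\delta,\infty)^n$, let $q(t)=q(t;d)$ be the solution of \eqref{eq:trunc} with
\[
q_i(0)=d_0+\dots+d_{i-1},\qquad \dot q_i(0)=0\qquad(1\le i\le n),
\]
and let $[0,\tau)$, with $\tau=\tau(d)$, be its maximal forward interval of existence in $\Omega$. Lemma \ref{lem:fall} below shows that $\tau$ is the time at which $q_1$ hits the nucleus, and that $P_k(\tau)$ is well defined. The aim of this section is the following result.

\begin{thm}\label{thm:fixed}
For every $\delta\in(0,\rho)$ there is $d\in[\delta,\infty)^n$ such that $d_0\ge\rho$, $\tau(d)=T$ and, for $1\le k\le n-1$,
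\[
P_k(T)\le0,\qquad\text{with equality if } d_k>\delta .
\]
\end{thm}

\subsection{The shooting map}

The first observation is that, while $q_1$ falls, the rest of the system can only lose energy.

\begin{lemma}\label{lem:fall}
There is $N>0$, depending on $\delta$ but not on $d$, such that:
\begin{enumerate}[label=\roman*)]
\item $q_1$ is concave, $\dot q_1<0$ on $(0,\tau)$, and $\tau^2\le 2d_0/a_1(d_0)$;
\item on $[0,\tau)$ the differences $q_{i+1}-q_i$ are bounded away from zero, $B_1\le N$, and $|\ddot q_i|\le N$ for $i\ge2$;
\item $q_1(t)\to0$ as $t\to\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:momentum}, $\ddot q_1<0$. Hence $q_1$ decreases and $\ddot q_1\le-a_1(d_0)$, so that $0<q_1(t)\le d_0-a_1(d_0)t^2/2$. This proves $i)$.

For $ii)$, consider
\[
E=\sum_{i\ge2}\left(\frac12\dot q_i^2-f_i^\delta(q_i)\right)+\sum_{i<j}g_{ij}(q_j-q_i).
\]
The equations \eqref{eq:trunc} with $i\ge2$ give $\dot E=\dot q_1B_1\le0$. Since $E(0)\le\sum_{i<j}g_{ij}(\delta)$, we obtain
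\[
\sum_{i<j}g_{ij}(q_j-q_i)\le\sum_{i<j}g_{ij}(\delta)+\sum_{i\ge2}f_i^\delta(0).
\]
By (H2$'$), the distances $q_j-q_i$ have a positive lower bound independent of $d$. By (H1), all the terms $b_{ij}(q_j-q_i)$ are then bounded independently of $d$. So are the terms $a_i^\delta(q_i)$ with $i\ge2$, and $ii)$ follows.

If $iii)$ failed, $\ddot q_1$ would be bounded as well. As $\tau$ is finite, $(q,\dot q)$ would converge to a point of $\Omega\times\mathbb R^n$, against the maximality of $\tau$.
\end{proof}

In particular $q$ extends continuously to $[0,\tau]$, with $0=q_1(\tau)<\dots<q_n(\tau)$, and $q_i\in C^2([0,\tau])$ for $i\ge2$. We can thus define $\Phi:[\delta,\infty)^n\to\mathbb R^n$ by
\[
\Phi_0(d)=T-\tau(d),\qquad \Phi_k(d)=P_k(\tau(d);d)\quad(1\le k\le n-1).
\]

\begin{lemma}\label{lem:cont}
The map $\Phi$ is continuous.
\end{lemma}

\begin{proof}
Fix $d$ and $t\in(0,\tau(d))$. For $d'$ near $d$ we have $\tau(d')>t$, and $(q,\dot q)(t;d')$ is continuous in $d'$. A concave function lies below its tangents, so Lemma \ref{lem:fall} gives, for $k\ge1$,
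\[
0<\tau(d')-t\le\sigma(t,d'):=\frac{q_1(t;d')}{|\dot q_1(t;d')|},\qquad
|\Phi_k(d')-P_k(t;d')|\le nN\sigma(t,d').
\]
Hence $\limsup_{d'\to d}|\Phi_k(d')-\Phi_k(d)|\le(1+2nN)\,\sigma(t,d)$ for every $k\ge0$. Finally, $\sigma(t,d)\to0$ as $t\to\tau(d)$, because $q_1\to0$ and $|\dot q_1|$ increases.
\end{proof}

\subsection{Choice of the box}

\begin{lemma}\label{lem:box}
There are $R_0,\dots,R_{n-1}>\delta$ such that, for $d$ in the box $Q=\prod_{k=0}^{n-1}[\delta,R_k]$ and $0\le k\le n-1$,
\[
d_k=R_k\quad\Longrightarrow\quad\Phi_k(d)<0 .
\]
\end{lemma}

\begin{proof}
Let $R_0=\rho+(a_1(\rho)+N)T^2$. As long as $q_1\ge\rho$ we have $|\ddot q_1|\le a_1(\rho)+N$. So, if $d_0=R_0$, the first electron needs a time longer than $T$ to reach $\rho$, and $\Phi_0(d)<0$.

If $d_0\le R_0$, Lemma \ref{lem:fall} shows that each of $q_2,\dots,q_n$ stays within a distance $N\tau^2/2\le L:=NR_0/a_1(R_0)$ of its initial position. Suppose that $R_0,\dots,R_{k-1}$ have been chosen. Put $t_0=R_0+\dots+R_{k-1}+L$, take $s_0>t_0$ for which (H3) holds for every $j$, and set $R_k=s_0+L$. If $d\in Q$ and $d_k=R_k$, then on $[0,\tau)$
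\[
0<q_i\le t_0\quad(i\le k),\qquad q_j>s_0>\delta\quad(j>k).
\]
For $j>k$, apply (H3) with $s=q_j$, with $t_i=q_i$ for $i\le k$, and with $t_i=t_0$ for $k<i<j$. Discarding the latter terms, we find
\[
\sum_{i\le k}b_{ij}(q_j-q_i)<a_j(q_j)=a_j^\delta(q_j).
\]
Summing over $j>k$ gives $\dot P_k<0$, by \eqref{eq:momentum}. As $P_k(0)=0$, we conclude that $\Phi_k(d)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Brouwer's theorem states that a continuous map of a non-empty compact convex subset of $\mathbb R^n$ into itself has a fixed point. By Lemma \ref{lem:cont}, there is therefore $d\in Q$ with
\[
d_k=\min\big\{R_k,\ \max\{\delta,\ d_k+\Phi_k(d)\}\big\}\qquad(0\le k\le n-1).
\]
If $\Phi_k(d)>0$, this equation forces $d_k=R_k$, which contradicts Lemma \ref{lem:box}. If $\Phi_k(d)<0$, it forces $d_k=\delta$. Thus $\Phi_k(d)\le0$ for all $k$, with equality if $d_k>\delta$. In particular $\tau\ge T$. Point $i)$ of Lemma \ref{lem:fall} then gives $d_0\ge\rho>\delta$, and so $\tau=T$.
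\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to show that, for small $\delta$, neither the truncation nor the constraints $d_k\ge\delta$ are active. All the constants in this section depend only on $n$, $T$ and the potentials, and never on $\delta$.

\subsection{A priori estimates}

The next lemma says that a bounded impulse cannot push two electrons together.

\begin{lemma}\label{lem:barrier}
Let $g$ be one of the $g_{ij}$, and let $b=-g'$. For every $K>0$ there is $c>0$ with the following property. If $\theta\ge T/2$ and $u\in C^1([0,\theta])$ is a positive function with
\begin{equation}\label{eq:barrier}
\dot u(t)\ge\int_0^t b(u)-K\qquad(0\le t\le\theta),
\end{equation}
then $u(\theta)\ge c$.
\end{lemma}

\begin{proof}
Define $m$ by $mT^2/8-KT/2=1$, and use (H2$'$) to choose $\eta\in(0,1]$ with $b\ge m$ on $(0,\eta]$. If $u\le\eta$ on all of $[0,T/2]$, then $\dot u(t)\ge mt-K$ there, and we get $u(T/2)>1$, which is absurd. Hence $u(s)>\eta$ for some $s\le T/2$.

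Let $w(t)=\max\{K-\int_0^tb(u),\,0\}$. Then $0\le w\le K$ and $\dot u\ge-w$. Moreover $w^2$ is of class $C^1$, and
\[
\frac{d}{dt}\left(g(u)+\frac12w^2\right)=-b(u)\,(\dot u+w)\le0 .
\]
Comparing the times $s$ and $\theta$, we obtain $g(u(\theta))\le g(\eta)+K^2/2$. The claim follows since $g$ blows up at $0$.
\end{proof}

\begin{prop}\label{prop:bounds}
There is $c>0$ such that, for every $\delta\in(0,\rho)$ and every $d$ as in Theorem \ref{thm:fixed}:
\begin{enumerate}[label=\roman*)]
\item $q_2(t)\ge c$ for all $t\in[0,T]$;
\item $d_k\ge c$ for $1\le k\le n-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $q_1$ is concave, with $q_1(0)\ge\rho$ and $q_1(T)=0$, we have
\begin{equation}\label{eq:half}
q_i\ge q_1\ge\rho/2\quad\text{on }[0,T/2],\qquad 1\le i\le n.
\end{equation}
Integrating \eqref{eq:momentum} and using $P_k(T)\le0=P_k(0)$, we also have
\begin{equation}\label{eq:impulse}
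\int_0^TB_k\le\sum_{j>k}\int_0^Ta_j(q_j),\qquad 1\le k\le n.
\end{equation}

To prove $i)$, we find constants $c_k>0$ with $q_k\ge c_k$ on $[0,T]$, successively for $k=n,n-1,\dots,2$. Suppose that this has been done for all $j>k$, which is no condition when $k=n$. Then \eqref{eq:impulse} gives $\int_0^TB_k\le T\sum_{j>k}a_j(c_j)$. Let $u=q_k-q_1>0$. By \eqref{eq:trunc},
\[
\ddot q_k\ge-a_k(q_k)-B_k,\qquad -\ddot q_1\ge a_1(q_1)+b_{1k}(u),
\]
while $a_k(q_k)\le a_1(q_1)+C$ by (H4). Hence
\[
\ddot u\ge b_{1k}(u)-B_k-C .
\]
As $\dot u(0)=0$, the function $u$ satisfies \eqref{eq:barrier} on $[0,T)$, with $b=b_{1k}$ and $K=CT+T\sum_{j>k}a_j(c_j)$. Lemma \ref{lem:barrier} bounds $u$, and hence $q_k>u$, from below on $[T/2,T)$. Together with \eqref{eq:half} and continuity at $T$, this provides $c_k$.

We turn to $ii)$. By $i)$ and \eqref{eq:impulse}, $\int_0^TB_k\le\Lambda:=T\sum_{j\ge2}a_j(c_2)$ for every $k$. With the convention $B_0=0$ we have $|\ddot q_i|\le a_i(q_i)+B_{i-1}+B_i$, so \eqref{eq:half} yields
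\[
|\dot q_i|\le V:=T\max_j a_j(\rho/2)+2\Lambda\quad\text{on }[0,T/2],\qquad 1\le i\le n.
\]
Now follow a gap backwards in time: let $u(t)=(q_{k+1}-q_k)(T/2-t)$ for $0\le t\le T/2$. Then $\dot u\ge-2V$ and $\int_0^{T/2}b_{k,k+1}(u)\le\int_0^TB_k\le\Lambda$. Thus \eqref{eq:barrier} holds with $b=b_{k,k+1}$ and $K=\Lambda+2V$, and Lemma \ref{lem:barrier} bounds $u(T/2)=d_k$ from below.
\end{proof}

\subsection{Existence of a solution of \eqref{eq:general}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c$ be as in Proposition \ref{prop:bounds}, fix a positive $\delta<\min\{c,\rho\}$, and let $q=q(\,\cdot\,;d)$ be given by Theorem \ref{thm:fixed}. Since $q_2>\delta$ on $[0,T]$, the curve $q$ solves \eqref{eq:general} on $[0,T)$. Since $d_k>\delta$, we have $P_k(T)=0$ for every $k$, and therefore
\[
\dot q_i(T)=P_{i-1}(T)-P_i(T)=0\qquad(i\ge2).
\]
By construction $\dot q(0)=0$. By Lemma \ref{lem:fall}, $q_1(T)=0$, the electrons are strictly ordered on $[0,T]$, and $q_i\in C^2([0,T])$ for $i\ge2$. The curve $t\mapsto q(T-t)$ has all the required properties.
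\end{proof}

\begin{rem}
The function $\frac12\dot q_1^2-f_1(q_1)$ has derivative $-\dot q_1B_1$, which is integrable because $q_1$ is monotone and $B_1$ is bounded. So it has a finite limit at the collision, and the bounce in the periodic extension is elastic. If (H2) holds, then $f_1(s)\le f_1(1)s^{-\alpha}$ for $s\le1$, and hence
\[
\int_0^T\dot q_1^2\,dt=\int_0^{d_0}|\dot q_1|\,dq_1\le\int_0^{d_0}\sqrt{2f_1(s)+\mathrm{const}}\;ds<\infty .
\]
In this case the orbit belongs to $H^1([0,T],\mathbb R^n)$ and has finite action, like the one found in \cite{BCT}.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BCT}
S.~Baranzini, G.~M. Canneori and S.~Terracini,
\emph{Frozen planet orbits for the $n$-electron atom},
arXiv:2410.17848.

\bibitem{BCT2}
S.~Baranzini, G.~M. Canneori and S.~Terracini,
\emph{Mountain pass frozen planet orbits in the helium atom model},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{43} (2026), 615--637.

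\bibitem{CFV1}
K.~Cieliebak, U.~Frauenfelder and E.~Volkov,
\emph{A variational approach to frozen planet orbits in helium},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{40} (2023), 379--455.

\bibitem{CFV2}
K.~Cieliebak, U.~Frauenfelder and E.~Volkov,
\emph{Nondegeneracy and integral count of frozen planet orbits in helium},
Tunis. J. Math. \textbf{5} (2023), 713--770.

\bibitem{HS}
P.~Hartman and G.~Stampacchia,
\emph{On some non-linear elliptic differential-functional equations},
Acta Math. \textbf{115} (1966), 271--310.

\bibitem{Miranda}
C.~Miranda,
\emph{Un'osservazione su un teorema di Brouwer},
Boll. Un. Mat. Ital. (2) \textbf{3} (1940), 5--7.

\bibitem{Moeckel}
R.~Moeckel,
\emph{A topological existence proof for the Schubart orbits in the collinear three-body problem},
Discrete Contin. Dyn. Syst. Ser. B \textbf{10} (2008), 609--620.

\bibitem{Schubart}
J.~Schubart,
\emph{Numerische Aufsuchung periodischer L\"osungen im Dreik\"orperproblem},
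Astron. Nachr. \textbf{283} (1956), 17--22.

\bibitem{Zhao}
L.~Zhao,
\emph{Shooting for collinear periodic orbits in the Helium model},
Z. Angew. Math. Phys. \textbf{74} (2023), Paper No.~227.

\end{thebibliography}

\end{document}
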